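\documentclass[journal,draftcls,onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{algorithm}{Algorithm}
\newtheorem*{convention}{Conventions}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}

\begin{document}
\title{On Alphabets of Multicast Network Coding:\\ A MacNeish Theorem for Nonlinear Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every multicast network with $N$ receivers is solvable over every finite field with at least $N$ elements. We show that for general alphabets no size threshold in terms of $N$ exists, even when arbitrary nonlinear codes are allowed, and we identify the quantity that takes the place of size. Let $R(m)$ be the largest $N$ such that all multicast networks with at most $N$ receivers are solvable over an alphabet of size $m$. Let $r(m)$ be the smallest of the prime powers in the factorization of $m$. We prove that $r(m)\le R(m)<3r(m)^4$. In particular, i) for every $m\equiv2\pmod 4$, some multicast network with at most $18$ receivers has no solution over $m$ symbols, and ii) the alphabet sizes that serve all networks with $N$ receivers have density of order $1/\log N$. For squarefree $m$ we obtain a sharper result: $R(m)$ exceeds the number of receivers guaranteed by products of linear codes over the prime factors of $m$ by at most $51$. This includes all prime alphabets.
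\end{abstract}

\section{Introduction}
A multicast network is a finite directed acyclic multigraph in which one source sends $\omega$ symbols of an alphabet to each of several receivers. Every edge carries one symbol, and every receiver is reached by $\omega$ edge-disjoint paths. The network is \emph{solvable} over the alphabet if the nodes can process their incoming symbols so that all receivers recover the message. No algebraic structure on the alphabet, and no linearity of the processing, is assumed.

When the alphabet is a field, a linear solution exists once the field is large enough \cite{LYC,KM}, and GF($q$) suffices whenever $q$ is at least the number of receivers \cite{Jaggi}. Below this threshold size is not decisive. Sun, Yin, Li and Long \cite{SYLL} found networks that are linearly solvable over a field but not over some larger one. Sun, Li and Li \cite{SLL} explained this through the orders of multiplicative subgroups, and asked how the algebraic structure of a base field must match a general multicast network. Connelly and Zeger \cite{CZrings} showed that linear solutions over rings and modules lead back to scalar or vector linear solutions over fields. All these results assume linearity. They leave open whether the alphabet needs any arithmetic structure at all.

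The evidence from nonlinear codes suggests that it does not. Such codes can use smaller alphabets than linear ones \cite{LL,DFZ04}, and the basic example is governed by Latin squares \cite{DFZ04,RA}. The $(n,2)$-combination network is solvable over $m$ symbols exactly when there are $n-2$ mutually orthogonal Latin squares of order $m$. For $m=p_1^{a_1}\cdots p_k^{a_k}$ with distinct primes $p_i$, put
\[
r(m)=\min_i p_i^{a_i}.
\]
Products of fields give $r(m)-1$ orthogonal squares. MacNeish \cite{MacNeish} conjectured that there are never more, which extends Euler's conjecture for $m\equiv2\pmod4$. Both conjectures are false \cite{BSP}, and the number of orthogonal squares tends to infinity with $m$ \cite{CES}. Accordingly, the multicast network that Dougherty, Freiling and Zeger \cite{DFZ04} built from two orthogonal squares is solvable over every alphabet size except $2$ and $6$.

Outside the multicast setting, there are networks whose nonlinear solvability depends on the factorization of the alphabet size \cite{DFZ06,CZclass}. They use receivers that demand particular messages, and these demands impose algebraic identities on the code. Multicast receivers only demand that certain maps be invertible, so this method is unavailable.

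In this paper we prove that MacNeish's principle nevertheless holds for multicast networks, up to a polynomial. Let $R(m)$ be the largest $N$ such that every multicast network with at most $N$ receivers is solvable over $m$ symbols. Define $L(q)$ in the same way for linear solvability over GF($q$). By \cite{Jaggi} and the $(m+2,2)$-combination network,
\begin{equation}\label{eq:known}
r(m)\le\min_iL(p_i^{a_i})\le R(m)<\binom{m+2}{2}.
\end{equation}
To our knowledge, no earlier upper bound on $R(m)$ stays bounded along an infinite set of $m$. The paper proceeds as follows.
\begin{itemize}
\item In Sec.~\ref{sec:patterns}, we describe networks by systems of equations, and define the approximate symmetries, called shifts, that replace field structure.
\item In Sec.~\ref{sec:forcing}, we show that a few additional receivers force an arbitrary code to have shifts of order $p$, for a prime $p$ dividing $m$. The number of receivers added depends on $m$ only through the exponent of $p$.
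\item In Sec.~\ref{sec:criterion}, we deduce that $r(m)\le R(m)<3r(m)^4$ for every $m\ge2$.
\item In Sec.~\ref{sec:linear}, we turn nonlinear solutions into linear ones. If $p$ divides $m$ exactly once, then $R(m)\le L(p)+51$. For squarefree $m$, the middle inequality of \eqref{eq:known} is therefore tight up to an additive constant.
\end{itemize}

Thus a large alphabet gives no guarantee by itself. What matters is that each of its prime-power factors is large.

\section{Patterns, Routes and Shifts}\label{sec:patterns}
\begin{convention}
In a \emph{multicast network}, every receiver is reached from the source by $\omega$ edge-disjoint paths. A \emph{code} over an alphabet $A$ assigns to each edge a function, with values in $A$, of the symbols entering its tail. For an edge leaving the source it assigns a function of the message in $A^\omega$. The code is a \emph{solution} if the symbols entering each receiver determine the message.

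Throughout, $|A|=m$, and $p^a$ with $a\ge1$ is the exact power of a prime $p$ dividing $m$. A \emph{$p'$-number} is an integer not divisible by $p$. We write $|n|_p$ for the largest power of $p$ dividing $n$. A \emph{block system} of a transitive permutation group is an invariant equivalence relation; its classes all have the same size.
\end{convention}

The following definition is a nonlinear form of the matrix completion view of multicast \cite{HKM}.

\begin{definition}
A \emph{pattern} is a finite bipartite graph, whose two kinds of vertices are called \emph{rows} and \emph{columns}, together with a list of \emph{tests}. A test is a pair $(I,J)$, where $I$ is a set of rows, $J$ is a set of columns, and there is a perfect matching between them.

Each column $e$ carries a variable $x_e\in A$. A \emph{solution} assigns to each row $i$ a function $g_i$, with values in $A$, of the variables adjacent to $i$. It must satisfy every test $(I,J)$: for all values of $(y_i)_{i\in I}$ and of the variables outside $J$, the equations
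\[
g_i(x)=y_i\qquad(i\in I)
\]
have exactly one solution $(x_e)_{e\in J}$. A function is \emph{Latin} if it is bijective in each variable when the others are fixed. A solution is Latin if every $g_i$ is.
\end{definition}

We specify a row by its set of columns. A row with two columns is a \emph{mask}. In a Latin solution, each value of $y_i$ makes a mask a bijection between its two variables, and any given input is sent to any given output by one of these bijections.

Tests can be merged. Suppose that several tests are vertex-disjoint and that no row of one is adjacent to a column of another. Their union is then a test whose system of equations splits into independent parts. So the union holds exactly when every part holds.

\begin{algorithm}\label{alg:network}
Given a pattern with $\omega$ columns and at least one test, construct a network as follows.

\noindent\underline{\emph{Step 1}}. Create the source, and for each column $e$ a node $u_e$ with one edge from the source.

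\noindent\underline{\emph{Step 2}}. For each row $i$, create a node $v_i$ with an edge from $u_e$ for every $e$ adjacent to $i$. Create a node $v_i'$ with one edge from $v_i$.

\noindent\underline{\emph{Step 3}}. For each test $(I,J)$, create a receiver with edges from the $v_i'$, $i\in I$, and from the $u_e$, $e\notin J$.\hfill$\blacksquare$
\end{algorithm}

\begin{lemma}\label{lem:network}
\begin{enumerate}[a)]
\item Algorithm~\ref{alg:network} produces a multicast network with one receiver per test. If this network is solvable over $A$, so is the pattern.
\item If all degrees in a pattern are at most $\Delta$, one can add at most $2\Delta(\Delta-1)+1$ tests so that every solution is Latin.
\end{enumerate}
\begin{proof}
a) The matching of a test supplies $\omega$ edge-disjoint paths to its receiver. In a solution of the network, the symbols $x_e$ entering the $u_e$ determine the message, so they range over all of $A^\omega$. Let $g_i(x)$ be the symbol entering $v_i'$. The receiver of $(I,J)$ sees only functions of $(g_i(x))_{i\in I}$ and $(x_e)_{e\notin J}$. Hence $(x_e)_{e\in J}\mapsto(g_i(x))_{i\in I}$ is injective for fixed outside variables, and therefore bijective.

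b) Greedy colouring partitions the edges into at most $2\Delta(\Delta-1)+1$ induced matchings. Add each as a test. It says that each of its rows is bijective in the matched variable.
\end{proof}
\end{lemma}

\begin{definition}\label{def:route}
A \emph{route} consists of a set $I$ of rows, a set $J$ of columns, an \emph{entrance} column $u\notin J$ and an \emph{exit} column $v\in J$, such that:
\begin{enumerate}[(R1)]
\item there are orderings $I=\{i_1,\dots,i_n\}$ and $J=\{j_1,\dots,j_n\}$ in which $i_t$ is adjacent to $j_t$ and to none of $j_{t+1},\dots,j_n$;
\item there is a perfect matching between $I$ and $(J\cup\{u\})\setminus\{v\}$.
\end{enumerate}
The pair in (R2) is the \emph{test of the route}. Two routes are \emph{separated} if their sets $I\cup J\cup\{u\}$ are disjoint and no edge joins these sets.
\end{definition}

Fix a Latin solution. A \emph{setting} of a route is a choice of $(y_i)_{i\in I}$ and of the variables that are adjacent to $I$ and lie outside $J\cup\{u\}$. By (R1), a setting and $x_u$ determine all variables in $J$. So each setting gives a map $x_u\mapsto x_v$. Let $\Sigma(\varrho)$ be the set of these maps for the route $\varrho$.

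Any input is sent to any output by some member of $\Sigma(\varrho)$: choose all variables first, and then read off the $y_i$. If the test of $\varrho$ holds, all members are bijections, and
\[
G(\varrho)=\langle\sigma^{-1}\sigma':\sigma,\sigma'\in\Sigma(\varrho)\rangle
\]
is a transitive permutation group on $A$. The tests of pairwise separated routes can be merged into one.

\begin{definition}
Let $C$ be an equivalence relation on a finite set, whose classes all have the same $p'$-size. Let $\zeta$ be a permutation of the classes that has order $p$ and no fixed point. The relation
\[
Z=\{(x,x'):[x']=\zeta[x]\}
\]
is called a \emph{shift}. A family of bijections \emph{carries} $Z$ to $Z'$ if each of its members maps the relation $Z$ onto $Z'$.
\end{definition}

We write $Z(x)=\{x':(x,x')\in Z\}$. Under composition of relations, $Z,Z^2,\dots,Z^{p-1}$ are shifts and $Z^p=C$. The model is $A=\mathrm{GF}(p)\times B$ with $p\nmid|B|$, where $Z$ adds $1$ to the first coordinate and ignores the second. If $G(\varrho)$ preserves a shift $Z$, then $\Sigma(\varrho)$ carries $Z$ to a shift.

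\section{Forcing Shifts with Few Receivers}\label{sec:forcing}
The next theorem is the source of all algebraic structure in this paper.

\begin{theorem}\label{thm:forcing}
Let $\cP$ be a pattern with $N$ tests. Let $\cR$ be a nonempty set of routes in $\cP$, partitioned into $c$ classes of pairwise separated routes. Let $\Delta\ge3$ be an upper bound on the degree of each row, and on the degree of each column plus the number of routes that enter or exit there. Then there is a multicast network, depending only on these data, $m$ and $a$, with at most
\[
N+(a+1)c+2\Delta(\Delta-1)+1
\]
receivers and the following property. If it is solvable over $A$, then $\cP$ has a Latin solution in which, for every $\varrho\in\cR$, the family $\Sigma(\varrho)$ consists of bijections and carries some shift to a shift.
\end{theorem}

The network consists of very many copies of $\cP$, and one receiver checks the same test in all copies at once. The copies are connected by applying the following procedure $a$ times.

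\begin{algorithm}\label{alg:amplify}
Given a pattern $\cP$ with routes $\cR$ divided into $c$ classes, put $D=|\cR|m^m$ and $T=|\cR|m!+1$. Construct a pattern $\widehat\cP$ with routes $\hat\varrho$, $\varrho\in\cR$, as follows. Steps 2--5 are performed for each $\varrho$ separately, with new rows and columns each time.

\noindent\underline{\emph{Step 1}}. Take disjoint copies of $\cP$ indexed by $(b,t)$, where $b\in\{0,1\}^D$ and $1\le t\le T$. For each test of $\cP$, make the union of its copies a test.

\noindent\underline{\emph{Step 2}}. Create a column $d_w$ for each binary word $w$ of length at most $D$. For $|w|<D$, add the masks $\{d_w,d_{w0}\}$ and $\{d_w,d_{w1}\}$.

\noindent\underline{\emph{Step 3}}. For each $b$, add a mask joining $d_b$ to the entrance of $\varrho$ in copy $(b,1)$. For $t<T$, add a mask joining the exit of $\varrho$ in copy $(b,t)$ to its entrance in copy $(b,t+1)$. Denote the exit of $\varrho$ in copy $(b,T)$ by $c_b$.

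\noindent\underline{\emph{Step 4}}. For $|w|<D$, create a column $c_w$ and a row $\{c_{w0},c_{w1},c_w\}$.

\noindent\underline{\emph{Step 5}}. Let $\hat\varrho$ consist of these new rows and columns and of all copies of $\varrho$, including their entrances. Its entrance is $d_\emptyset$ and its exit is $c_\emptyset$.

\noindent\underline{\emph{Step 6}}. For each of the $c$ classes, add the merged test of the routes $\hat\varrho$ with $\varrho$ in that class.\hfill$\blacksquare$
\end{algorithm}

Listing the rows from $d_\emptyset$ towards $c_\emptyset$ shows that $\hat\varrho$ satisfies (R1). For (R2), choose one $b$ and follow the path from $d_\emptyset$ through $d_b$ and $c_b$ to $c_\emptyset$. Match each new row on this path to the column preceding it, and use (R2) in the copies $(b,t)$. Elsewhere use the matching from (R1).

Separated routes give separated routes, and the bound $\Delta$ remains valid. Rows inside a copy gain no new columns, so a solution of $\widehat\cP$ restricts to a solution on every copy of $\cP$.

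To compare $G(\varrho)$ with $G(\hat\varrho)$ we use two notions. For a transitive group $H$ on $A$, with point stabilizers $H_x$, put
\[
s_H(x,z)=|\langle H_x,H_z\rangle:H_x|.
\]
This is the class size of a block system of $H$. For a power $\sigma>1$ of $p$, an integer-valued function $f$ on $A\times A$ has a \emph{$\sigma$-cut} if there is a set $X\subset A$ of $p'$-size such that $\sigma\mid f(x,z)$ for all $x\in X$ and $z\notin X$.

Recall also that a \emph{loop} is a set with a Latin binary operation that has an identity element.

\begin{lemma}\label{lem:core}
Let $H$ and $\widehat H$ be transitive groups on $A$. For $x\in A$, let $Q_x$ be a loop on the set $A$. Let $\Phi$ be a subloop of $\prod_xQ_x$ that projects onto every factor. Assume the following.
\begin{enumerate}[(i)]
\item All the $Q_x$ have the same congruences.
\item There is a nonempty set $\cM$ of permutations of $A$ with this property. For every $x\in A$ and $\mu\in\cM$, there is a family $(\mu_z)_{z\in A}$ in $\cM$ with $\mu_x=\mu$ such that, for all $h\in H$, the function $z\mapsto\mu_z(hz)$ lies in $\Phi$.
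\item There are permutations $\nu_x$ of $A$ such that, for all $\varphi\in\Phi$, the function $g_\varphi:x\mapsto\nu_x(\varphi(x))$ lies in $\widehat H$.
\end{enumerate}
Let $K_x$ be the kernel of the projection $\Phi\to Q_x$, and put $n(x,z)=|K_xK_z:K_x|$. Then:
\begin{enumerate}[a)]
\item $s_H(x,z)$ divides $n(x,z)$, and $n(x,z)$ divides $s_{\widehat H}(x,z)$.
\item If $H$ preserves no shift, then $n$ has a $p$-cut.
\item If $n$ has a $\sigma$-cut, then $p\sigma\mid m$ and $s_{\widehat H}$ has a $p\sigma$-cut.
\end{enumerate}
\begin{proof}
See Appendix A.
\end{proof}
\end{lemma}

The next lemma finds this configuration inside an arbitrary solution. It rests on the familiar fact that a product set which has stopped growing is closed under a group, as in the stabilizer arguments behind Kneser's theorem.

\begin{lemma}\label{lem:stable}
Suppose that the tests of $\cP$ imply the tests of all routes in $\cR$, and fix a Latin solution of $\widehat\cP$. There is one copy of $\cP$ such that, for every $\varrho\in\cR$, the hypotheses of Lemma~\ref{lem:core} hold with $\widehat H=G(\hat\varrho)$ and with $H$ conjugate in $\mathrm{Sym}(A)$ to the group $G(\varrho)$ of that copy.
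\begin{proof}
Fix the values $y_i$ of all rows created in Steps 2--4. Each mask becomes a bijection, and each row of Step 4 becomes an equation $x_{c_w}=F_w(x_{c_{w0}},x_{c_{w1}})$ with $F_w$ Latin. The settings of the copies of $\varrho$ remain free and independent of one another.

\emph{Choice of a node.} Let $\Phi^\varrho_w$ be the set of functions $x_{d_\emptyset}\mapsto x_{c_w}$ obtained from these settings. At each point of $A$, its members take all values. For $|w|<D$,
\[
\Phi^\varrho_w=F_w(\Phi^\varrho_{w0},\Phi^\varrho_{w1}),
\]
where $F_w$ is applied pointwise. Hence $|\Phi^\varrho_w|\ge|\Phi^\varrho_{w0}|,|\Phi^\varrho_{w1}|$. The sum $\sum_\varrho|\Phi^\varrho_w|$ lies between $1$ and $D$, so it cannot decrease at every step of a path from the root to a leaf. There is thus a node $w$ at which both children have the same sum as $w$. At this node,
\begin{equation}\label{eq:stable}
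|\Phi^\varrho_w|=|\Phi^\varrho_{w0}|=|\Phi^\varrho_{w1}|\qquad\text{for all }\varrho\in\cR.
\end{equation}

\emph{Choice of a copy.} Fix a leaf $b$ below $w$. Let $\Pi^\varrho_t$ be the set of bijections from $x_{d_\emptyset}$ to the exit of $\varrho$ in copy $(b,t)$. For $t\ge2$,
\[
\Pi^\varrho_t=\Sigma\,\kappa\,\Pi^\varrho_{t-1},
\]
where $\Sigma$ is the family $\Sigma(\varrho)$ of copy $(b,t)$ and $\kappa$ is the connecting mask. These sets are nondecreasing in size and have at most $m!$ elements. So for some $t\ge2$ we have $|\Pi^\varrho_t|=|\Pi^\varrho_{t-1}|$ for all $\varrho$. We select the copy $(b,t)$.

Now fix $\varrho$ and drop it from the notation. We have $\sigma\kappa\Pi_{t-1}=\Pi_t$ for every $\sigma\in\Sigma$, so $\kappa\Pi_{t-1}$ is invariant under left multiplication by $G(\varrho)$. It follows that $\Phi_b=\Pi_T$ contains a set $\alpha H$, where $\alpha$ is a permutation and $H$ is a conjugate of $G(\varrho)$.

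\emph{The loops.} Write $F=F_w$ and $\Phi=\Phi_w$. Choose $\varphi_0\in\Phi_{w0}$ and $\varphi_1\in\Phi_{w1}$. Following the usual isotopy from a Latin square to a loop \cite{Albert}, define the product of $Q_x$ by
\[
F(\xi,\varphi_1(x))\ast_xF(\varphi_0(x),\eta)=F(\xi,\eta)\qquad(\xi,\eta\in A).
\]
Its identity is $F(\varphi_0(x),\varphi_1(x))$. By \eqref{eq:stable},
\[
\Phi=F(\Phi_{w0},\varphi_1)=F(\varphi_0,\Phi_{w1}).
\]
So $\Phi$ contains the identity and is closed under the pointwise product. It is therefore a subloop of $\prod_xQ_x$, and it projects onto each factor.

The left and right translations of $Q_x$ generate the group generated by all permutations $F(\xi,\cdot)F(\xi',\cdot)^{-1}$ and $F(\cdot,\eta)F(\cdot,\eta')^{-1}$. This group does not depend on $x$, and its block systems are the congruences of $Q_x$. This proves (i).

Consider the path from $b$ up to $w$. Each choice of values for the side inputs of this path gives a permutation $f$ from $x_{c_b}$ to $x_{c_w}$. Let $\cM$ consist of all the permutations $f\alpha$. The side inputs come from disjoint subtrees, so at a given point $x$ they can be given any values. Fix settings of these subtrees that realize the desired values at $x$, and let $\mu_z$ correspond to their values at $z$. This proves (ii).

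Finally, fix all settings outside the subtree of $w$. When $\varphi\in\Phi$ is realized at $w$, the map computed by $\hat\varrho$ is $x\mapsto\lambda_x(\varphi(x))$, with permutations $\lambda_x$ independent of $\varphi$. All these maps lie in $\Sigma(\hat\varrho)$. Let $\psi$ be one of them and put $\nu_x=\psi^{-1}\lambda_x$. This proves (iii).
\end{proof}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:forcing}]
Let $\cP_0$ be $\cP$ with the $c$ merged tests of its routes added, and put $\cP_{\ell+1}=\widehat{\cP_\ell}$. Add to $\cP_a$ the tests of Lemma~\ref{lem:network}b), and apply Algorithm~\ref{alg:network}. The number of receivers is as claimed.

A solution of the network gives a Latin solution of $\cP_a$. Applying Lemma~\ref{lem:stable} repeatedly, we select nested copies of $\cP_{a-1},\dots,\cP_0$. For a fixed $\varrho$, let $H_a,\dots,H_0$ be the groups of the corresponding routes. Let $n_\ell$ be the function of Lemma~\ref{lem:core} that links a conjugate of $H_\ell$ to $H_{\ell+1}$. The existence of a shift or a cut is unaffected by conjugation.

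Suppose that $H_0$ preserves no shift. By Lemma~\ref{lem:core}b), $n_0$ has a $p$-cut. If $n_\ell$ has a $p^{\ell+1}$-cut and $\ell+1<a$, then by c) and a), $n_{\ell+1}$ has a $p^{\ell+2}$-cut. So $n_{a-1}$ has a $p^a$-cut, and c) gives $p^{a+1}\mid m$, a contradiction. Hence the selected copy of $\cP_0$ has the required property for every $\varrho$.
\end{proof}

\section{A Prime-Power Factor Criterion}\label{sec:criterion}
Theorem~\ref{thm:forcing} gives each route its own shift, and shifts of different routes may be unrelated. We relate them by letting the routes enter a common row through different columns.

\begin{lemma}\label{lem:shifts}
\begin{enumerate}[a)]
\item If a set contains $Z(x)$ for each of its points $x$, where $Z$ is a shift, then its size is divisible by $p$.
\item If $\Sigma_1,\Sigma_2$ are nonempty families of bijections and $\Sigma_2\Sigma_1$ carries $Z$ to $Z''$, then there is a shift $Z'$ such that $\Sigma_1$ carries $Z$ to $Z'$ and $\Sigma_2$ carries $Z'$ to $Z''$.
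\item Let $f(x_1,\dots,x_k)$ be Latin. Suppose that for each $j$ the maps $x_j\mapsto f(x)$, taken over all values of the other variables, carry some shift to $Z_j$. Then $Z_1,\dots,Z_k$ commute as relations.
\item Let $Z_1,\dots,Z_k$ be commuting shifts on $A$, all invariant under one transitive group. Then $C=Z_1^p\cdots Z_k^p$ is an equivalence relation with classes of $p'$-size. Each $Z_j$ induces a permutation $\bar Z_j$ of $A/C$ of order $p$. These permutations generate an abelian $p$-group of order at most $p^a$.
\item In the situation of d), if $\bar Z_i=\bar Z_j$, then $Z_i\cap Z_j$ is a shift.
\end{enumerate}
\begin{proof}
See Appendix B.
\end{proof}
\end{lemma}

If the bijections $\kappa$ of a mask carry a shift to a shift, then these two shifts are invariant under the transitive groups generated by the $\kappa^{-1}\kappa'$ and by the $\kappa'\kappa^{-1}$, respectively. Commutation of shifts is also preserved across the mask. We will obtain the hypotheses of d) in this way.

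The middle part of the next pattern adds $k$ masked copies of one variable, and its tests are the sums over intervals. For linear codes these tests form a zero-sum condition, of the kind that governs representations of spikes \cite{Wu}.

\begin{algorithm}\label{alg:interval}
Put $k=(p^a-1)^2+1$, and construct a pattern with $k$ routes as follows.

\noindent\underline{\emph{Step 1}}. Create columns $u',u,v,v'$, and $s_l,z_l,t_l$ for $1\le l\le k$.

\noindent\underline{\emph{Step 2}}. Create the rows
\[
\{s_1,\dots,s_k,u'\},\quad\{u',u\},\quad\{u,z_l\}\ (1\le l\le k),\quad\{z_1,\dots,z_k,v\},\quad\{v,v'\},\quad\{v',t_1,\dots,t_k\}.
\]

\noindent\underline{\emph{Step 3}}. For $1\le i<j\le k$, add the test with columns $u,z_{i+1},\dots,z_j$ and with rows $\{z_1,\dots,z_k,v\}$ and $\{u,z_l\}$, $i<l\le j$.

\noindent\underline{\emph{Step 4}}. Let $\varrho_j$ have entrance $s_j$, exit $t_j$, and columns $u',u,z_1,\dots,z_j,v,v',t_j$. Its rows are all rows except the $\{u,z_l\}$ with $l>j$.\hfill$\blacksquare$
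\end{algorithm}

The order in Step 2 verifies (R1). For (R2), match the rows along $s_j,u',u,z_1,v,v',t_j$ to their preceding columns, and match $\{u,z_l\}$ to $z_l$ for $2\le l\le j$. The tests of Step 3 have perfect matchings in the same way.

\begin{theorem}\label{thm:main}
For every $m\ge2$,
\[
r(m)\le R(m)<3\,r(m)^4.
\]
More precisely, let $p^a$ be the exact power of a prime dividing $m$, and put $k=(p^a-1)^2+1$. Then some multicast network with at most
\begin{equation}\label{eq:count}
\binom k2+(a+1)k+2k(k+1)+1
\end{equation}
receivers has no solution over an alphabet of size $m$.
\begin{proof}
The lower bound is in \eqref{eq:known}. Apply Theorem~\ref{thm:forcing} to the pattern of Algorithm~\ref{alg:interval}, with $c=k$ and $\Delta=k+1$. The resulting network has at most \eqref{eq:count} receivers. With $q=p^a$ we have $k\le q^2-2$ and $a+1\le q$, so \eqref{eq:count} is at most $\frac52q^4+q^3\le3q^4$. Suppose that the network is solvable over $A$, and take the Latin solution provided by Theorem~\ref{thm:forcing}.

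The route $\varrho_j$ is a composition of five stages,
\[
s_j\to u'\to u\to v\to v'\to t_j,
\]
whose settings are independent. The composition is always bijective, so each stage is. By Lemma~\ref{lem:shifts}b), the route has a shift at each of these columns, and each stage carries one to the next. Let $Z_j$ be its shift at $u$ and $Z_j'$ its shift at $v$.

Fix the right-hand side of the row $\{s_1,\dots,s_k,u'\}$. Then $x_{u'}$ is a Latin function of the $x_{s_j}$, so the shifts at $u'$ commute by Lemma~\ref{lem:shifts}c). After the mask $\{u',u\}$, the shifts $Z_1,\dots,Z_k$ satisfy the hypotheses of Lemma~\ref{lem:shifts}d). The same holds for $Z_1',\dots,Z_k'$, by the last row and the mask $\{v,v'\}$. Let $C'$ be the equivalence relation that d) associates with the $Z_j'$.

There are at most $(p^a-1)^2<k$ possible pairs $(\bar Z_j,\bar Z_j')$. So there are $i<j$ with $\bar Z_i=\bar Z_j$ and $\bar Z_i'=\bar Z_j'$. By Lemma~\ref{lem:shifts}e), $Z=Z_i\cap Z_j$ is a shift.

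Fix the right-hand side of the row $\{z_1,\dots,z_k,v\}$, so that $x_v=S(x_{z_1},\dots,x_{z_k})$. For $i<l\le j$, fix a bijection $\kappa_l$ of the mask $\{u,z_l\}$. For all other $l$, fix a value $\gamma_l\in A$. By the test for $(i,j)$, the map
\[
f(x)=S\bigl(\gamma_1,\dots,\gamma_i,\kappa_{i+1}(x),\dots,\kappa_j(x),\gamma_{j+1},\dots,\gamma_k\bigr)
\]
is a bijection.

Let $(x,x')\in Z$. For each $l\le i$, choose the bijection $\kappa_l$ of the mask $\{u,z_l\}$ that has $\kappa_l(x')=\gamma_l$. Put
\[
y=S\bigl(\kappa_1(x),\dots,\kappa_j(x),\gamma_{j+1},\dots,\gamma_k\bigr).
\]
In the stage $u\to v$ of $\varrho_j$, these choices send $x$ to $y$ and $x'$ to $f(x')$. In the same stage of $\varrho_i$, hold $x_{z_l}$ at the value $\kappa_l(x)$ for $i<l\le j$. Then $x$ is sent to $y$ and $x'$ to $f(x)$. Hence
\[
(y,f(x))\in Z_i'\qquad\text{and}\qquad(y,f(x'))\in Z_j'.
\]
Since $\bar Z_i'=\bar Z_j'$, the values $f(x)$ and $f(x')$ lie in the same $C'$-class.

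The preimage under $f$ of a $C'$-class is therefore closed under $Z$. By Lemma~\ref{lem:shifts}a), its size is divisible by $p$. But $f$ is a bijection and the class has $p'$-size, a contradiction.
\end{proof}
\end{theorem}

For $p^a=2$, the number \eqref{eq:count} equals $18$. This gives a multicast counterpart of Euler's conjecture. For squares based on a group, the corresponding obstruction is due to Euler and to Hall and Paige \cite{HP}; here no group structure is assumed.

\begin{corollary}
For every $m\equiv2\pmod4$, there is a multicast network with at most $18$ receivers that has no solution over $m$ symbols. It is linearly solvable over every field with at least $18$ elements. In particular, no function of the number of receivers bounds the largest alphabet size over which a multicast network is unsolvable.
\end{corollary}

\begin{corollary}
The set of $m$ such that all multicast networks with at most $N$ receivers are solvable over $m$ symbols has lower and upper density $\Theta(1/\log N)$, as $N\to\infty$.
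\begin{proof}
The set contains every $m\ge2$ without a prime factor below $N$. It is contained in $\{m:r(m)>y\}$, where $y=(N/3)^{1/4}$. If $r(m)>y$, then each prime $\pi\le y$ either does not divide $m$, or divides it to a power exceeding $y$. So this set has upper density at most
\[
\prod_{\pi\le y}\Bigl(1-\frac1\pi+\frac1y\Bigr)\le e^2\prod_{\pi\le y}\Bigl(1-\frac1\pi\Bigr).
\]
Both bounds now follow from Mertens' theorem.
\end{proof}
\end{corollary}

\section{From Nonlinear Solutions to Linear Solutions}\label{sec:linear}
When $a=1$, the group in Lemma~\ref{lem:shifts}d) has order $p$. The shifts then behave like coefficients in GF($p$), and any network can take the place of Algorithm~\ref{alg:interval}.

A \emph{matrix solution} of a pattern over GF($p$) is a matrix $(\beta_{ie})$ that is nonzero exactly on the edges of the pattern, and whose submatrix on every test is nonsingular.

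\begin{lemma}\label{lem:cubic}
For every multicast network $\cN$ with $N$ receivers, there is a pattern with $N$ tests and maximum degree at most $3$ such that a matrix solution over any field gives a linear solution of $\cN$ over that field.
\begin{proof}
See Appendix C.
\end{proof}
\end{lemma}

\begin{algorithm}\label{alg:extend}
Given a pattern $\cP$ of maximum degree at most $3$, keep its tests and extend it as follows.

\noindent\underline{\emph{Step 1}}. For each row $i$, add a new column $w_i$ to that row. Create a column $w_i'$ and the mask $\{w_i,w_i'\}$.

\noindent\underline{\emph{Step 2}}. For each original column $e$, create columns $s_{e1},s_{e2},s_{e3},e_1,e_2,e_3$ and the rows
\[
\{s_{e1},s_{e2},e_1\},\quad\{e_1,e_2\},\quad\{e_2,s_{e3},e_3\},\quad\{e_3,e\}.
\]

\noindent\underline{\emph{Step 3}}. Number the original rows adjacent to $e$. If $i$ is the $l$th of them, let $\varrho_{ei}$ be the path that runs from $s_{el}$ through the rows of Step 2 to $e$, and then through row $i$ and $w_i$ to $w_i'$.\hfill$\blacksquare$
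\end{algorithm}

Each $\varrho_{ei}$ is an induced path, and hence a route.

\begin{theorem}\label{thm:linear}
For every multicast network $\cN$ with $N$ receivers and every $m$, there is a multicast network $\cN'$ with at most $N+51$ receivers and the following property. If $\cN'$ is solvable over an alphabet of size $m$, then $\cN$ is linearly solvable over GF($p$) for every prime $p$ that divides $m$ exactly once.
\begin{proof}
Apply Algorithm~\ref{alg:extend} to the pattern $\cP$ of Lemma~\ref{lem:cubic}. The edges of $\cP$ can be partitioned into at most $13$ induced matchings, and the routes belonging to one such matching are pairwise separated. So Theorem~\ref{thm:forcing} applies with $a=1$, $c\le13$ and $\Delta=4$. It gives a network $\cN'$, independent of $p$, with at most $N+26+25$ receivers.

Suppose that $\cN'$ is solvable over $A$. Fix $p$ and take the Latin solution provided by Theorem~\ref{thm:forcing}. By Lemma~\ref{lem:shifts}b), each route has a shift at each of its columns. Let $Z_{ei}$ and $Z_{ei}'$ be the shifts of $\varrho_{ei}$ at $e$ and at $w_i$.

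Fix the right-hand sides of the original rows. Row $i$ then reads $x_{w_i}=f_i(x)$, where $f_i$ is a Latin function of the original variables adjacent to $i$. A test $(I,J)$ of $\cP$ has a unique solution for all values of the $x_{w_i}$. Hence $(x_e)_{e\in J}\mapsto(f_i(x))_{i\in I}$ is a bijection for fixed outside variables. Moreover, the maps $x_e\mapsto f_i(x)$ carry $Z_{ei}$ to $Z'_{ei}$.

\emph{One cyclic group at each row.} For fixed $i$, the shifts $Z_{ei}'$ commute by Lemma~\ref{lem:shifts}c). The mask $\{w_i,w_i'\}$ makes them invariant under one transitive group. By Lemma~\ref{lem:shifts}d), there are an equivalence relation $C_i$ with classes of $p'$-size and a permutation $\eta_i$ of $A/C_i$ of order $p$, such that each $Z_{ei}'$ induces a nontrivial power of $\eta_i$.

\emph{One shift at each column.} The shifts of the first two routes through $e$ commute at $e_1$. At $e_2$ they satisfy the hypotheses of Lemma~\ref{lem:shifts}d), so one of them induces the same permutation as a power of the other. By e), their intersection, after taking that power, is a shift.

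The maps $e_2\to e_3$ carry both shifts, so they also carry this intersection. By c), its image at $e_3$ commutes with the shift of the third route. After the mask $\{e_3,e\}$ we apply d) and e) again. If $e$ has degree less than $3$, the unneeded steps are omitted. We obtain a shift $Z_e$ at $e$ such that, for every adjacent row $i$, we have $Z_e\subseteq Z_{ei}^t$ for some $1\le t<p$.

\emph{The matrix.} It follows that there are nonzero $\beta_{ie}\in\mathrm{GF}(p)$ with this property: replacing $x_e$ by an element of $Z_e(x_e)$ moves the $C_i$-class of $f_i(x)$ by $\eta_i^{\beta_{ie}}$, whatever the other variables are. Put $\beta_{ie}=0$ if $i$ and $e$ are not adjacent.

Suppose that the submatrix on a test $(I,J)$ has a nonzero kernel vector $(\delta_e)_{e\in J}$, with $0\le\delta_e<p$. The product relation $Z=\prod_{e\in J}Z_e^{\delta_e}$, in which $Z_e^0$ is equality, is a shift on $A^J$. Let $(x,x')\in Z$, and change one variable at a time. For $i\in I$, the class of $f_i$ moves in total by
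\[
\eta_i^{\sum_e\beta_{ie}\delta_e}=1.
\]
So the preimage of a class of $\prod_{i\in I}C_i$, under the bijection $(f_i)_{i\in I}$, is closed under $Z$. This preimage has $p'$-size, contrary to Lemma~\ref{lem:shifts}a).

Thus $(\beta_{ie})$ is a matrix solution of $\cP$, and $\cN$ is linearly solvable over GF($p$).
\end{proof}
\end{theorem}

\begin{corollary}\label{cor:squarefree}
If a prime $p$ divides $m$ exactly once, then $R(m)\le L(p)+51$. For squarefree $m\ge2$,
\[
\min_{p\mid m}L(p)\le R(m)\le\min_{p\mid m}L(p)+51.
\]
\begin{proof}
Apply Theorem~\ref{thm:linear} to a network with $L(p)+1$ receivers that is not linearly solvable over GF($p$). The lower bound is in \eqref{eq:known}.
\end{proof}
\end{corollary}

In particular, $L(p)\le R(p)\le L(p)+51$ for every prime $p$. Nonlinear codes can solve individual networks that linear codes cannot, but over a prime alphabet they raise the guaranteed number of receivers by at most a constant. Any upper bound on $L(p)$ transfers, with the same additive loss, to nonlinear codes over all alphabets whose size $p$ divides exactly once.

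For $a\ge2$, different routes may have shifts in different directions, and the proof of Theorem~\ref{thm:linear} does not apply. We do not claim that the exponent $4$ or the constants $18$ and $51$ are optimal.

\vspace{3pt}
\noindent\textbf{Problem}. Is $R(m)\le R(p^a)+O(1)$ whenever $p^a$ is the exact power of $p$ dividing $m$? Is $R(m)=2$ for every $m\equiv2\pmod4$?

\section{Summary}
We have shown that the number of receivers which an alphabet is guaranteed to serve is determined, up to a polynomial, by the smallest prime-power factor of its size. This holds for arbitrary codes. For squarefree sizes, products of linear codes over prime fields are optimal in this sense up to an additive constant.

The mechanism is that one receiver can check a single invertibility condition spread over arbitrarily many coding nodes. In a large enough network, such conditions force part of any solution to respect a symmetry of prime order. The networks obtained are very large, and their source dimension grows with $m$. This is why the theorems are consistent with the existence of many orthogonal Latin squares of every large order.

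\section*{Appendix. Lemma Proofs}
\subsection*{A. Proof of Lemma~\ref{lem:core}}
We use the following standard facts about finite loops \cite[Ch.~IV]{Bruck}. Congruences correspond to normal subloops, whose cosets have equal size, and the isomorphism theorems hold. If $K$ and $K'$ are normal, so are $KK'$ and $K\cap K'$, and $|KK'||K\cap K'|=|K||K'|$. The congruence of $KK'$ is the composition, in either order, of those of $K$ and $K'$. In particular, a $K$-coset and a $K'$-coset inside one $KK'$-coset intersect.

Every $K_x$ has index $m$ in $\Phi$, and its cosets are the level sets of $\varphi\mapsto\varphi(x)$.

\emph{Part a).} Fix a family $(\mu_z)$ as in (ii), and let $\varphi_h\in\Phi$ be the function $z\mapsto\mu_z(hz)$. For each $x$, the map $h\mapsto\varphi_h$ induces a bijection from the left cosets of $H_x$ to the cosets of $K_x$. The preimage of a $K_xK_z$-coset thus consists of $n(x,z)$ cosets of $H_x$. It is closed under right multiplication by $H_x$ and by $H_z$, so it is a union of cosets of $\langle H_x,H_z\rangle$. Hence $s_H(x,z)\mid n(x,z)$.

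Now let $S=\langle\widehat H_x,\widehat H_z\rangle$. The condition $g_\varphi\in S$ is equivalent to $g_\varphi(x)\in Sx$, and also to $g_\varphi(z)\in Sz$. The set of such $\varphi$ is therefore a union of $s_{\widehat H}(x,z)$ cosets of $K_x$, and also a union of cosets of $K_z$. So it is a union of $K_xK_z$-cosets, and $n(x,z)\mid s_{\widehat H}(x,z)$.

\emph{Part b).} A product of normal subloops of $p'$-order has $p'$-order. So $Q_x$ has a largest congruence $\rho$ with classes of $p'$-size. By (i), $\rho$ does not depend on $x$. Let $K_x^*$ be the kernel of $\Phi\to Q_x/\rho$. It is the largest normal subloop of $\Phi$ that contains $K_x$ with $p'$-index. Write $x\sim z$ if $K_x^*=K_z^*$.

If $p\nmid n(x,z)$, then $K_z\subseteq K_xK_z\subseteq K_x^*$. Since $|K_z|=|K_x|$, the index of $K_z$ in $K_x^*$ is a $p'$-number, so $K_x^*\subseteq K_z^*$. By symmetry, $x\sim z$. Consequently, a $\sim$-class of $p'$-size would be a $p$-cut of $n$. We assume that every $\sim$-class has size divisible by $p$, and construct a shift preserved by $H$.

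Define $x\,C\,x'$ to mean that $\mu(hx)\,\rho\,\mu(hx')$ for all $\mu\in\cM$ and $h\in H$. This is a block system of $H$. For $\mu\in\cM$, the preimage under $\mu$ of a $\rho$-class is a union of $C$-classes. So the $C$-classes have $p'$-size. Let $J_x$ be the stabilizer in $H$ of the $C$-class of $x$.

We claim that $x\sim z$ implies $J_x=J_z$. Let $g\in J_x$, $h\in H$ and $\mu\in\cM$. Choose a family as in (ii) with $\mu_z=\mu$, and define $\varphi_h$ from it as above. Since $gx\,C\,x$, we have $\varphi_{hg}(x)\,\rho\,\varphi_h(x)$. So $\varphi_{hg}$ and $\varphi_h$ are congruent modulo $K_x^*=K_z^*$, which means that $\mu(hgz)\,\rho\,\mu(hz)$. As $h$ and $\mu$ were arbitrary, $g\in J_z$. The reverse inclusion follows by symmetry.

Fix $x$ and put $J=J_x$. The set $\{z:J_z=J\}$ is a union of $\sim$-classes, so its size is divisible by $p$. It consists of $|N_H(J):J|$ classes of $C$. Hence $N_H(J)/J$ has an element of order $p$. Right multiplication by this element is a permutation of $H/J\cong A/C$ that has order $p$, has no fixed point, and commutes with $H$. It defines the required shift.

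\emph{Part c).} Let $X$ be a $\sigma$-cut of $n$. We show that if a block system of $\widehat H$ has class size $b$ divisible by $p$, then $p\sigma\mid b$. This suffices. Taking the block system with one class gives $p\sigma\mid m$. For $x\in X$ and $z\notin X$, the class size $s_{\widehat H}(x,z)$ is divisible by $p$ by a), and hence by $p\sigma$.

Suppose instead that $p\le|b|_p\le\sigma$. Since $p\nmid|X|$, there is a block $B$ for which $Y=B\cap X$ has $p'$-size. Both $Y$ and $B\setminus Y$ are nonempty. Put
\[
M=\prod_{x\in B}K_x,\qquad W=\{\varphi\in\Phi:g_\varphi(B)=B\}.
\]
For each $x\in B$, we have $W=\{\varphi:g_\varphi(x)\in B\}$, which is a union of $b$ cosets of $K_x$. So $W$ is a union of $M$-cosets, and $|M:K_x|$ divides $b$.

For $x\in Y$ and $z\in B\setminus Y$, each of the numbers
\[
\sigma,\quad|K_xK_z:K_x|,\quad|M:K_x|,\quad b
\]
divides the next. Hence all four have $p$-part $\sigma$, and $K_xK_z$ has $p'$-index in $M$. By the product formula, an intersection of normal subloops of $p'$-index again has $p'$-index. So
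\[
V=\bigcap_{x\in Y,\ z\in B\setminus Y}K_xK_z
\]
has $p'$-index in $M$, and the $p$-part of $|V|$ is $\sigma$ times the $p$-part of $|\Phi|/m$.

Fix $o\in B$, and let $U_x=\{\varphi:g_\varphi(x)=o\}$, a coset of $K_x$. Since every $g_\varphi$ is a permutation, the sets $U_x$, $x\in B$, partition $W$.

Let $U=\bigcup_{x\in Y}U_x$. A $V$-coset that meets $U_x$, with $x\in Y$, lies in $W$. It cannot meet $U_z$ with $z\in B\setminus Y$. Otherwise $U_x$ and $U_z$ would lie in one $K_xK_z$-coset, and so would intersect. Thus $U$ is a union of $V$-cosets, and $|V|$ divides $|U|=|Y||\Phi|/m$. This gives $\sigma\mid|Y|$, a contradiction.\hfill$\blacksquare$

\subsection*{B. Proof of Lemma~\ref{lem:shifts}}
a) The set is closed under $Z^p=C$, so it is a union of $C$-classes. These have equal size and fall into $\zeta$-orbits of length $p$.

b) For all $\sigma_1\in\Sigma_1$ and $\sigma_2\in\Sigma_2$ we have $\sigma_1(Z)=\sigma_2^{-1}(Z'')$. Take this common relation as $Z'$.

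c) Let $Z_j^0$ be the shift carried to $Z_j$. For $i\ne j$, both $Z_iZ_j$ and $Z_jZ_i$ relate $f(x)$ to exactly those values $f(x')$ with $x_i'\in Z_i^0(x_i)$, $x_j'\in Z_j^0(x_j)$ and all other coordinates unchanged. Since $f$ is onto, the two relations are equal.

d) The equivalence relations $C_j=Z_j^p$ commute, so their product $C$ is an equivalence relation. All their products and intersections are block systems. The class size of a product of two commuting block systems divides the product of their class sizes. So the $C$-classes have $p'$-size.

The set $Z_j(x)$ lies in one $C$-class, and $Z_j$ commutes with $C$. So $Z_j$ induces a map $\bar Z_j$ on $A/C$ with $\bar Z_j^p=1$. By a), it has no fixed point. The $\bar Z_j$ commute with one another and with a transitive group. They therefore generate an abelian $p$-group in which no nonidentity element has a fixed point. Its order divides $|A/C|$, and hence divides $p^a$.

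e) Apply d) to $Z_i,Z_j$ alone, and let $\delta$ be the quotient of the two permutations they induce on $A/C_iC_j$. Then $\delta^p=1$. Each $C$-class is $\delta$-invariant and consists of a $p'$-number of $C_iC_j$-classes. So $\delta$ has a fixed point, and $\delta=1$.

Hence $Z_i(x)$ and $Z_j(x)$ are a $C_i$-class and a $C_j$-class inside one $C_iC_j$-class. They meet in exactly one class of $C_i\cap C_j$, which depends only on the $(C_i\cap C_j)$-class of $x$. This defines a map on $A/(C_i\cap C_j)$ that lifts the permutations of both $Z_i$ and $Z_j$. It has no fixed point, and its $p$th power is the identity. Finally, the class size of $C_i\cap C_j$ divides that of $C_i$.\hfill$\blacksquare$

\subsection*{C. Proof of Lemma~\ref{lem:cubic}}
Take one column for each message symbol and for each edge of $\cN$. For each edge $e$, take a row adjacent to $e$ and to the edges entering the tail of $e$. If the tail is the source, use the message columns in place of the entering edges.

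For each receiver, choose $\omega$ edge-disjoint paths to it. Its test consists of all rows, and of all columns except the last edges of these paths. For a perfect matching, match the row of a path edge to the preceding edge, or to its own message symbol if it is a first edge. Match every other row to its own edge.

Given a matrix solution, the row equations $\sum_{e'}\beta_{ee'}x_{e'}=0$ express each edge symbol linearly in terms of the symbols entering its tail. So they define a linear code. Nonsingularity of a test says that the message vanishes whenever the $\omega$ selected symbols of its receiver vanish. Hence the code is a solution.

It remains to lower the degrees. Replace a vertex $v$ of degree $d>3$ by a path $v_1,v',v_2$, where $v'$ is on the opposite side of the bipartition. Give two neighbours of $v$ to $v_1$ and the other $d-2$ to $v_2$. Put all three new vertices into every test that contained $v$. These tests still have perfect matchings.

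In a matrix solution of the new pattern, pivot on the nonzero entry joining $v'$ and $v_2$, and then delete these two vertices. The result is nonzero exactly on the edges of the old pattern. Each test determinant is unchanged up to a nonzero factor, so this is a matrix solution of the old pattern. Repeating the operation reduces all degrees to at most $3$.\hfill$\blacksquare$

\end{document}
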